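\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\def\pf{\noindent {\it Proof.\ }}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\Z{\mathbb{Z}}
\begin{document}
\allowdisplaybreaks

\begin{center}
{\large \bf Optimal Weights for Multipartition Functions\\ Modulo Powers of Primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.}
Let $p_r(n)$ count the $r$-component multipartitions of $n$, and let $m\ge5$ be
prime. Chen, Du, Hou and Sun expressed the generating function of
$p_r(\frac{m^kn+r}{24})$ modulo $m^k$ through a level one modular form whose
weight is of order $rm^k$. We prove that modulo any power $m^j$ this generating
function is the product of explicit powers of $\eta$ and $E_{m-1}$ and a level
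one form of weight at most $jm$, for all $k$ and $r$. The precise form of our
bound is attained for every $m$, $j$ and $k$. We also determine the least weight
in the theorem of Chen, Du, Hou and Sun for fixed $k$, $r$ and all large $m$. For
$r=1,3,5,7$ and all $k$ we find the primes $m\ge13$ that divide the generating
function; for the ordinary partition function there are none. Finally, we give a
necessary and sufficient condition for congruences of Yang's type.

\section{Introduction}

This paper determines how large a weight is needed to describe multipartition
functions modulo prime powers by modular forms of level one.

The number $p_r(n)$ of $r$-tuples of partitions of total size $n$ is given by
\[
\sum_{n\ge0}p_r(n)q^n=\prod_{n\ge1}(1-q^n)^{-r}.
\]
We write $p(n)=p_1(n)$, and put $p_r(x)=0$ unless $x$ is a nonnegative integer.
Throughout, $m\ge5$ is a prime and $j,k,r$ are positive integers. Define integers
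$\beta$ and $\gamma$ by
\begin{equation}\label{bg}
24\beta-r=m^k\gamma,\qquad 0\le\beta<m^k,
\end{equation}
and, with $q=e^{2\pi iz}$, let
\[
F_{m,k,r}(z)=\sum_{n\in\Z}p_r\Big(\frac{m^kn+r}{24}\Big)q^n
=\sum_{n\ge0}p_r(m^kn+\beta)q^{24n+\gamma}.
\]
Let $S_{\gamma,\lambda}$ be the space of functions $\eta(24z)^\gamma\phi(24z)$,
where $\phi$ is a holomorphic modular form of weight $\lambda$ on
${\rm SL}_2(\Z)$.

Ramanujan's congruences say that $F_{m,1,1}\equiv0\pmod m$ for $m=5,7,11$.
Ahlgren and Boylan \cite{AB} proved that no other prime has this property. Kiming
and Olsson \cite{KO} and Boylan \cite{Bo} studied the same question for
$F_{m,1,r}$.

Chua \cite{Chua}, for $k=1$, and Ahlgren and Boylan \cite{AB}, for all $k$, placed
$F_{m,k,1}$ modulo $m^k$ in a space $S_{\gamma,\lambda}$. The main theorem of
Chen, Du, Hou and Sun \cite[Theorem 3.1]{CDHS} does so for every $r$, with
\begin{equation}\label{old}
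\lambda=\begin{cases}
\frac r2(m^k-m^{k-1})-\frac{r+\gamma}2,&\text{if $k$ is odd},\\[3pt]
r(m^k-m^{k-1})-\frac{r+\gamma}2,&\text{if $k$ is even}.
\end{cases}
\end{equation}
Folsom, Kent and Ono \cite{FKO} and Boylan and Webb \cite{BW} showed that modulo
$m^j$ the series $F_{m,k,1}$ span modules of small rank once $k$ is large in terms
of $j$. Belmont, Lee, Musat and Trebat-Leder \cite{BLMT} extended this to
$r\le m-5$, working with forms of weight $m^j-m^{j-1}$. In these works the weight
grows exponentially with the exponent of the modulus.

We show that all of this growth is carried by a known factor. For all $m,j,k,r$
we prove that
\begin{equation}\label{new}
F_{m,k,r}(z)\equiv\eta(24z)^\gamma E_{m-1}(24z)^s\,\psi(24z)\pmod{m^j},
\end{equation}
where $s$ is explicit and $\psi$ is a holomorphic form of level one and of an
explicit weight $w\le jm$ (Theorem \ref{main}). Modulo $m^k$, the number of
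coefficients to be computed thus drops from at least about $rm^k/30$ to at most
$km/12+1$. For every $m,j,k$ there is an $r$ for which $w>j(m-1/m)-12$ and $w$
cannot be lowered (Theorem \ref{sharp}).

From \eqref{new} we find which weights $\lambda\ge(k-1)m+2$ can replace
\eqref{old}; see Theorem \ref{weights}. For fixed $k$ and $r$ and all but
finitely many $m$, the least possible weight is
\begin{equation}\label{least}
\lambda=\begin{cases}
\frac12(m^k-m^{k-1})-\frac{r+\gamma}2,&\text{if $kr$ is odd},\\[3pt]
m^k-m^{k-1}-\frac{r+\gamma}2,&\text{if $kr$ is even}.
\end{cases}
\end{equation}
To prove this we show that $F_{m,k,r}\not\equiv0\pmod m$ for large $m$ (Theorem
\ref{nonzero}). For $r=1,3,5,7$ we list the exceptional primes $m\ge13$ for all
$k$ at once. In particular, if $24\beta\equiv1\pmod{m^k}$, then
\[
p(m^kn+\beta)\equiv0\pmod m\ \text{ for all }n
\quad\Longleftrightarrow\quad m\in\{5,7,11\}.
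\]
The case $k=1$ is the theorem of Ahlgren and Boylan. For the remaining $r$, we
have not been able to bound the exceptional primes independently of $k$.

Using a method of Yang \cite{Y1}, Chen, Du, Hou and Sun
\cite[Theorem 4.1]{CDHS} also obtained congruences involving a second prime
$\ell$, for odd $r<m^k$. Theorem \ref{hecke} replaces this hypothesis by a
necessary and sufficient one.

The proof of \eqref{new} is an elementary and quantitative version of the theory
of overconvergent forms of Dwork and Katz \cite{K1}, built on Serre's trace
argument \cite{Se}. Overconvergence was applied to $p(n)$ by Calegari \cite{Ca}
and in Ramsey's appendix to \cite{FKO}. Weights up to powers of $E_{m-1}$ were
studied for Eisenstein series by Ahlgren, Hanson, Raum and Richter \cite{AHRR},
and by Ahlgren, Castillo and Williams \cite{ACW}, who obtained the bound $jm$ in
that setting.

\section{Preliminaries}

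We collect here the known results that will be used. Let $M_w$ and $M_w^!$ be the
modules of holomorphic and weakly holomorphic forms of even weight $w$ on
${\rm SL}_2(\Z)$ with $m$-integral rational coefficients. Put $E=E_{m-1}$, so
that $E\equiv1\pmod m$. For $f=\sum a(n)q^n$ let $f|U_d=\sum a(dn)q^n$ and
$f|V_d=\sum a(n)q^{dn}$. We abbreviate $U_m,V_m$ to $U,V$, and recall that
$(f\cdot g|V)|U=g\cdot f|U$.

The module $M_w^!$ has a basis of forms $q^i+O(q^{i+1})$, one for each integer
$i\le d$, where $d\le w/12$. This gives the first part of the next lemma. The
second part is \cite[Th\'eor\`eme 1]{Se}.

\begin{lem}\label{basic}
{\rm(1)} Suppose that $\psi\in M_w^!$ is $O(q^i)$ modulo $m^j$. Then $\psi$ is
congruent modulo $m^j$ to an element of $M_w^!$ that is $O(q^i)$. If $i>w/12$,
then $\psi\equiv0\pmod{m^j}$.

{\rm(2)} Suppose that $\psi\in M_w$ and $\psi'\in M_{w'}$ are congruent modulo
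$m^j$, and that the largest power of $m$ dividing $\psi$ is $m^v$, with $v<j$.
Then $w\equiv w'\pmod{(m-1)m^{j-v-1}}$.
\end{lem}

For a weakly holomorphic form $f$ of even weight $w$ on $\Gamma_0(m)$, set
\[
f^*(z)=(mz)^{-w}f(-1/mz).
\]
Then $(fg)^*=f^*g^*$ and $f^{**}=m^{-w}f$, and $f^*=f|V$ when $f$ has level one.
By the formula for the trace \cite[\S3.2]{Se},
\begin{equation}\label{trace}
f+mf^*|U\quad\text{and}\quad f|U+m^{w-1}f^*\quad\text{have level one.}
\end{equation}
We shall use
\[
h=\frac{\eta(z)^{2m}}{\eta(mz)^2},\qquad D=\Delta^{(m^2-1)/12},\qquad
\epsilon=(-1)^{(m-1)/2}.
\]
The form $h$ has weight $m-1$ on $\Gamma_0(m)$, has no zeros in the upper half
plane, and lies in $1+mq\Z[[q]]$. From $\eta(-1/z)=\sqrt{z/i}\,\eta(z)$ we get
\begin{equation}\label{hstar}
h^*=\epsilon\,mDh^{-m}.
\end{equation}

The remaining facts are needed only in Section 4. For $m\nmid N$, consider
modular forms in characteristic $m$ of integral weight on $\Gamma_1(N)$, with
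poles allowed at the cusps; see \cite{K2,Gr}. Holomorphic forms and cusp forms of
weight at least $2$ lift to characteristic zero. The filtration $\omega(f)$ of
$f\ne0$ is the weight left after dividing $f$ by the highest possible power of
$E$. The operator $\theta=q\,d/dq$ preserves characters, does not increase pole
orders, and takes holomorphic forms to cusp forms. If $\theta f\ne0$, then
\begin{equation}\label{theta}
\omega(\theta f)=\omega(f)+m+1-d(m-1),
\end{equation}
where $d$ is a nonnegative integer, and $d>0$ exactly when $m$ divides
$\omega(f)$.

Let $\chi_{12}=(\frac{12}{\cdot})$ and let $u\ge2$ be an integer. For squarefree
$t$, the Shimura lift \cite{Sh,Ni}
\[
\sum_n a(n)q^n\longmapsto\sum_{n\ge1}\sum_{d|n}
\Big(\frac{(-1)^u12t}{d}\Big)d^{u-1}a(tn^2/d^2)\,q^n
\]
maps $S_{u+1/2}(\Gamma_0(576),\chi_{12})$ to $S_{2u}(\Gamma_0(288))$, and carries
$T_{\ell^2}$ to $T_\ell$ for primes $\ell\ge5$. A form vanishes modulo $m$ if and
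only if all its lifts do. Yang \cite[Theorems 1 and 2]{Y2} identified the Hecke
module $S_{\gamma,\lambda}$. We need the following consequence, in which his
Atkin--Lehner signs are written as Fourier coefficients.

\begin{thm}[Yang]\label{yang}
Let $0<\gamma<24$ be odd, let $\lambda\ge0$ be even, and suppose that
$K=\gamma+2\lambda-1\ge4$. Then $T_{m^2}$ preserves $S_{\gamma,\lambda}$. Each of
its eigenvalues there is $\pm c(m)$ for a newform $\sum c(n)q^n$ of weight $K$ on
$\Gamma_0(N)$, where
\begin{align*}
&N=6,\quad c(2)=\Big(\frac8\gamma\Big)2^{K/2-1},\quad
c(3)=\Big(\frac{12}\gamma\Big)3^{K/2-1},&&\text{if }3\nmid\gamma,\\
&N=2,\quad c(2)=-\Big(\frac8\gamma\Big)2^{K/2-1},&&\text{if }3\mid\gamma.
\end{align*}
\end{thm}

\begin{thm}[Choi \cite{Choi}]\label{choi}
Let $G$ be a nonzero weakly holomorphic form on $\Gamma_1(4N)$ with integer
coefficients, whose weight lies in $\frac12+\Z$ and is neither $\frac12$ nor
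$\frac32$. Then $G|U_m\equiv0\pmod m$ for only finitely many primes $m$.
\end{thm}

\section{Generating functions of $p_r(n)$ modulo $m^j$}

This section contains the proof of \eqref{new} and of its optimality. Put
\[
\sigma=m-\frac1m,\qquad b=2+(j-1)\sigma-\frac{12\beta}{m^k}.
\]

\begin{thm}\label{main}
Let $m\ge5$ be prime and let $j,k,r$ be positive integers. Let $w$ be the integer
with
\[
w\equiv-12\beta\pmod{m-1},\qquad b\le w<b+m-1,
\]
so that $w\le jm$. Let $s\ge0$ be an integer with
\[
w+(m-1)s\equiv-\frac{r+\gamma}2\pmod{m^{j-1}}.
\]
Then there is $\psi\in M_w$ such that
\[
F_{m,k,r}(z)\equiv\eta(24z)^\gamma E(24z)^s\,\psi(24z)\pmod{m^j}.
\]
In particular, $p_r(m^kn+\beta)\equiv0\pmod{m^j}$ holds for all $n\ge0$ as soon as
it holds for $0\le n\le w/12$.
\end{thm}

We work with Laurent series over the $m$-adic integers $\Z_m$. For
$u\in1+m\Z_m[[q]]$ and $s\in\Z_m$, the power $u^s$ is defined by the binomial
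series, and $u^s\equiv1\pmod{m^i}$ when $m^{i-1}$ divides $s$. By a \emph{term} we
mean an expression
\[
m^n\psi h^s,\qquad n\ge0,\quad \psi\in M_w^!,\quad s\in\Z_m.
\]
Its \emph{total weight} is $(w+(m-1)s,\,w)\in\Z_m\times\Z/(m-1)\Z$, and we embed
$\Z$ diagonally in this group. For real $c$ and $\tau>0$, let $L_\kappa(c,\tau)$
be the set of series that, modulo every power of $m$, are congruent to a finite
sum of terms of total weight $\kappa$ satisfying
\[
w\le c+n\tau.
\]
This is a $\Z_m$-module, closed under $m$-adic limits and increasing with $c$ and
$\tau$. The definition gives
\[
L_\kappa(c,\tau)L_{\kappa'}(c',\tau)\subseteq L_{\kappa+\kappa'}(c+c',\tau),
\qquad mL_\kappa(c+\tau,\tau)\subseteq L_\kappa(c,\tau).
\]
Hence the set $\mathcal G(\tau)$ of power series in $1+mL_0(\tau,\tau)$ is closed
under products and under powers with exponent in $\Z_m$.

The proof has three steps. The first expands forms of level $m$ into terms.

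\begin{lem}\label{expand}
Let $f$ be weakly holomorphic of weight $w$ on $\Gamma_0(m)$, and suppose that
$f$ and $f^*$ have $m$-integral rational coefficients. Then
\[
f=\sum_{n\ge0}m^n\psi_nh^{-n},\qquad\psi_n\in M^!_{w+n(m-1)}.
\]
If $f\equiv0\pmod m$, we may take $\psi_0=0$.
\end{lem}

\pf Let $\psi_0=0$ if $f\equiv0\pmod m$, and $\psi_0=f+mf^*|U$ otherwise. Then
$\psi_0\in M_w^!$ by \eqref{trace}, and $f_1=h(f-\psi_0)/m$ is $m$-integral. By
\eqref{hstar}, so is
\[
f_1^*=(h^*/m)(f^*-\psi_0|V).
\]
Now repeat the construction with $f_1$. \qed

\begin{lem}\label{units}
We have $E/h\in\mathcal G(\sigma)$ and $(E|V)/h\in\mathcal G(m\sigma)$. Moreover,
$\psi|V\in L_w(mw,\sigma)$ for every $\psi\in M_w^!$.
\end{lem}

\pf Let $f=(E-m^{m-1}h^*)/h-1$, a form of weight $0$ divisible by $m$. Since
$E|V\equiv h\pmod m$, the form $f^*=(E|V-h)/h^*-1$ is $m$-integral. Lemma
\ref{expand} gives
\[
\frac Eh=1+\epsilon\,m^mDh^{-m-1}+\sum_{n\ge1}m^n\psi_nh^{-n},
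\qquad\psi_n\in M^!_{n(m-1)}.
\]
As $D$ has weight $m^2-1=m\sigma$ and $m-1<\sigma$, the first claim follows.

Next let $f=h^{m-1}(E|V)-E^m$, a form of weight $m(m-1)$ divisible by $m$. Here
$f^*=(h^*/m)^{m-1}E-(E|V)^m$ is $m$-integral, so
\[
\frac{E|V}h=\Big(\frac Eh\Big)^m+\sum_{n\ge1}m^n\psi_nh^{-n-m},
\qquad\psi_n\in M^!_{(m+n)(m-1)}.
\]
The second claim follows, since $(m+n)(m-1)\le n(m^2-1)$ for $n\ge1$.

For the last claim, apply Lemma \ref{expand} to $f=h^w(\psi|V)$. This form has
weight $mw$, and $f^*=(h^*/m)^w\psi$ is $m$-integral whatever the sign of $w$.
\qed

The first two claims contain the theorem of Coleman and Wan on $E/(E|V)$; see
\cite{Wa}. The first also lets us pass from $h$ to $E$.

\begin{lem}\label{collect}
Let $f\in L_\kappa(c,\sigma)$, where $\kappa=(\kappa',\kappa'')$.

{\rm(1)} Let $w$ be an integer in the class $\kappa''$ with
$w+m-1>c+(j-1)\sigma$. Then $f\equiv E^s\psi\pmod{m^j}$, where $\psi\in M_w^!$ and
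$w+(m-1)s=\kappa'$.

{\rm(2)} If $f\equiv0\pmod m$, then $f/m\in L_\kappa(c+\sigma,\sigma)$.
\end{lem}

\pf Consider a term $m^n\psi h^s$ allowed in $L_\kappa(c,\sigma)$. Since
$(E/h)^s\in\mathcal G(\sigma)$, it differs from $m^n\psi E^s$, modulo $m^j$, by
allowed terms with larger $n$. By descending induction on $n$, the series $f$ is
congruent modulo $m^j$ to a finite sum $\sum_im^{n_i}\psi_iE^{s_i}$, where
\[
n_i<j,\quad\psi_i\in M^!_{w_i},\quad w_i\le c+n_i\sigma,\quad
(w_i+(m-1)s_i,\,w_i)=\kappa.
\]
In (1), every $s_i-s=(w-w_i)/(m-1)$ is a nonnegative integer, and we take
$\psi=\sum m^{n_i}\psi_iE^{s_i-s}$.

For (2), the summands with $n_i=0$ combine in the same way into a single
$\psi E^s$, with $\psi$ of weight at most $c$. This $\psi$ is divisible by $m$.
Thus $f/m$ is congruent modulo $m^{j-1}$ to an element of
$L_\kappa(c+\sigma,\sigma)$, and $j$ is arbitrary. \qed

The second step describes the action of $U$. Modulo $m$ it is Serre's inequality
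$\omega(f|U)\le(\omega(f)+m^2-1)/m$ from \cite[\S2.2]{Se}.

\begin{thm}\label{contract}
The operator $U$ maps $L_\kappa(c,m\sigma)$ into $L_\kappa(c/m+\sigma,\sigma)$.
\end{thm}

\pf Let $\psi\in M_w^!$, and let $t$ be an integer with $\nu=w+mt\ge1$. The form
$\psi h^t$ has weight $w_1=\nu-t$. By \eqref{trace} and \eqref{hstar},
\begin{equation}\label{key}
(\psi h^t)|U=\Psi-\epsilon^tm^{\nu-1}(\psi|V)D^th^{-mt},\qquad\Psi\in M^!_{w_1};
\end{equation}
here $\Psi$ is $m$-integral because the other two series are. We have
\[
mw+t(m^2-1)=\frac wm+\nu\sigma,\qquad w_1=\frac{w+(m-1)\nu}m.
\]
By the first identity and Lemma \ref{units}, the last summand in \eqref{key} lies
in $L_{w_1}(w/m+\sigma,\sigma)$. Choose $t$ so that $1\le\nu\le m$. The second
identity then gives $w_1\le w/m+\sigma$, whence
\begin{equation}\label{key2}
(\psi h^t)|U\in L_{w_1}(w/m+\sigma,\sigma).
\end{equation}

Now fix $j$, and let $m^n\psi h^s$ be a term allowed in $L_\kappa(c,m\sigma)$. We
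show by descending induction on $n$ that its image under $U$ is congruent modulo
$m^j$ to an element of $L_\kappa(c/m+\sigma,\sigma)$. This is trivial for
$n\ge j$. With $t$ as above, Lemma \ref{units} gives $((E|V)/h)^{s-t}=1+mx$ with
$x\in L_0(m\sigma,m\sigma)$. Therefore
\[
(m^n\psi h^s)|U=m^nE^{s-t}\cdot(\psi h^t)|U-(m^{n+1}\psi h^sx)|U.
\]
Write $E^{s-t}=h^{s-t}(E/h)^{s-t}$. By \eqref{key2}, Lemma \ref{units} and the
inequality $w/m\le c/m+n\sigma$, the first summand lies in
$L_\kappa(c/m+\sigma,\sigma)$. Modulo $m^j$, the series $m^{n+1}\psi h^sx$ is a
finite sum of allowed terms with larger $n$, so the induction hypothesis applies
to the second summand. \qed

The third step is to iterate this result along the base $m$ digits of $\beta$.

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
For $i\ge0$, define $\beta_i,\gamma_i$ by \eqref{bg} with $i$ in place of $k$, and
write
\[
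F_{m,i,r}(z)=\eta(24z)^{\gamma_i}\Phi_i(24z),\qquad\Phi_i\in\Z[[q]].
\]
Thus $\beta_0=0$, $\gamma_0=-r$ and $\Phi_0=1$. If $\beta_{i+1}=\beta_i+e_im^i$,
then $m\gamma_{i+1}=\gamma_i+24e_i$, and so
\[
\eta(z)^{\gamma_i}=\Delta^{-e_i}h^{\gamma_{i+1}/2}\,\eta(mz)^{\gamma_{i+1}}.
\]
Since $F_{m,i+1,r}=F_{m,i,r}|U$, we obtain
\begin{equation}\label{rec}
\Phi_{i+1}=\big(\Phi_i\,\Delta^{-e_i}h^{\gamma_{i+1}/2}\big)\big|U.
\end{equation}
Put
\[
\kappa_i=\Big(-\frac{r+\gamma_i}2,\,-12\beta_i\Big),\qquad
c_i=(m+1)(1-m^{-i})-\frac{12\beta_i}{m^i}.
\]
Then $\kappa_0=0$ and $c_0=0$. The term $\Delta^{-e_i}h^{\gamma_{i+1}/2}$ has
total weight $\kappa_{i+1}-\kappa_i$, and $c_{i+1}=(c_i-12e_i)/m+\sigma$. By
Theorem \ref{contract} and induction,
\begin{equation}\label{inL}
\Phi_i\in L_{\kappa_i}(c_i,\sigma).
\end{equation}
As $c_k+(j-1)\sigma<b+m-1\le w+m-1$, Lemma \ref{collect} gives
$\Phi_k\equiv E^s\psi\pmod{m^j}$ with $\psi\in M_w^!$. Only the class of $s$
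modulo $m^{j-1}$ matters here. Since $\Phi_kE^{-s}$ is a power series, Lemma
\ref{basic}(1) allows us to take $\psi\in M_w$. The same lemma gives the last
assertion. \qed

The weight $w$ is best possible in the following sense.

\begin{thm}\label{sharp}
For all $m,j,k$ there is a positive integer $r$ for which $w>j\sigma-12$ and
\eqref{new} fails for every $s\ge0$ and every $\psi\in M_{w'}$ with $w'<w$.
\end{thm}

\pf Choose integers $e,t$ with $mt=j+12e$ and $0\le e<m$. Let $\beta=em^{k-1}$.
Since $m^k-1$ is prime to $m$, there is a negative integer $\gamma$ such that
$r=24\beta-m^k\gamma$ satisfies
\begin{equation}\label{choice}
-\frac{r+\gamma}2\equiv j-t=-12e+(m-1)t\pmod{m^j}.
\end{equation}
The integer $jm-t=j\sigma-12e/m$ is congruent to $-12\beta$ modulo $m-1$, and
exceeds $b$ by $\sigma-2$. Hence in Theorem \ref{main} we have
\[
w=jm-t=t(m^2-1)-12em>j\sigma-12,\qquad s\equiv-j\pmod{m^{j-1}}.
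\]

As $e_0=\dots=e_{k-2}=0$, relation \eqref{rec} gives $\Phi_{k-1}\equiv1\pmod m$.
Write $\kappa_{k-1}=((m-1)s_0,0)$. By \eqref{inL} and Lemma \ref{collect}(2),
\[
\Phi_{k-1}=h^{s_0}+my,\qquad y\in L_{\kappa_{k-1}}(m+1+\sigma,\sigma).
\]
The first coordinate of $\kappa_k$ is $-12e+(m-1)(s_0+\gamma/2)$, so
\eqref{choice} gives $s_0+\gamma/2\equiv t\pmod{m^j}$. Applying \eqref{rec}, and
then \eqref{key} with $\psi=\Delta^{-e}$ and $\nu=j$, we find
\[
\Phi_k\equiv\Psi\pm m^{j-1}\Delta^{w/12}+m(\Delta^{-e}h^{\gamma/2}y)|U\pmod{m^j}.
\]

We claim that the first and third summands lie in $E^{s+1}M^!_{w-m+1}$ modulo
$m^j$. The first has weight $w-j(m-1)$ and is congruent to
$E^{s+1}\cdot E^{j-1}\Psi$. The third vanishes modulo $m^j$ if $j=1$. In general,
by Theorem \ref{contract}, it lies in $mL_{\kappa_k}(c,\sigma)$ with
$c=(m+1+\sigma-12e)/m+\sigma$. Since
\[
c+(j-2)\sigma=w-\sigma+\frac{m+1+\sigma}m<w,
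\]
Lemma \ref{collect}(1), used modulo $m^{j-1}$, proves the claim.

By Lemma \ref{basic}(1), $\Delta^{w/12}$ is not congruent modulo $m$ to an element
of $M^!_{w-m+1}$. Consequently,
\begin{equation}\label{notin}
\Phi_k\notin E^{s+1}M^!_{w-m+1}\pmod{m^j}.
\end{equation}
In particular, the largest power $m^v$ dividing $\Phi_k$ has $v<j$. Suppose that
$\Phi_k\equiv E^{s'}\psi'\pmod{m^j}$ with $s'\ge0$, $\psi'\in M_{w'}$ and $w'<w$.
Theorem \ref{main} and Lemma \ref{basic}(2) give $w-w'=d(m-1)$ with $d\ge1$, and
$s'\equiv s+d\pmod{m^{j-v-1}}$. As $m^v$ divides $\psi'$, it follows that
$\Phi_k\equiv E^{s+d}\psi'\pmod{m^j}$, contrary to \eqref{notin}. \qed

We now return to the spaces $S_{\gamma,\lambda}$. Call $\lambda$
\emph{admissible} if $\Phi_k$ is congruent modulo $m^j$ to an element of
$M_\lambda$. Let $\delta=\frac12$ if $kr$ is odd and $\delta=1$ otherwise, and put
\[
\lambda^*=\delta(m^j-m^{j-1})-\frac{r+\gamma}2.
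\]

\begin{thm}\label{weights}
Let $m^v$ be the largest power of $m$ dividing $F_{m,k,r}$, and suppose that
$v<j$. Every admissible $\lambda$ satisfies
\begin{equation}\label{class}
\lambda\equiv\lambda^*\pmod{(m-1)m^{j-v-1}},
\end{equation}
and every $\lambda\ge b$ satisfying \eqref{class} is admissible. If $v=0$ and
\begin{equation}\label{smallr}
r\le m^j-m^{j-1}-2(j-1)m-4,
\end{equation}
then $\lambda^*$ is the least admissible weight.
\end{thm}

\pf Since $\gamma\equiv r\pmod2$, we have
\[
-12\beta=-\frac{r+\gamma}2-\gamma\,\frac{m^k-1}2
\equiv-\frac{r+\gamma}2+kr\,\frac{m-1}2\equiv\lambda^*\pmod{m-1}.
\]
So the admissible weight $w+(m-1)s$ of Theorem \ref{main} is congruent to
$\lambda^*$ modulo $m^j-m^{j-1}$, and Lemma \ref{basic}(2) gives \eqref{class}.

Conversely, if $\lambda\ge b$ satisfies \eqref{class}, then $\lambda=w+(m-1)s'$
with $s'\ge0$ and $s'\equiv s\pmod{m^{j-v-1}}$. As $m^v$ divides $\psi$, we get
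$E^{s'}\psi\equiv E^s\psi\pmod{m^j}$.

Finally, $b+\gamma/2=2+(j-1)\sigma-r/(2m^k)$, so \eqref{smallr} implies
$\lambda^*\ge b$. Also $\lambda^*<m^j-m^{j-1}$, because $r+\gamma>0$. For $v=0$,
every smaller solution of \eqref{class} is therefore negative, and so is not
admissible. \qed

\section{Congruences of $p_r(n)$ modulo $m^j$}

We apply Section 3 first to rule out congruences and then to construct them.
Together with Theorem \ref{weights}, the next result proves \eqref{least}.

\begin{thm}\label{nonzero}
{\rm(1)} For fixed $k$ and $r$, only finitely many primes $m$ satisfy
$F_{m,k,r}\equiv0\pmod m$.

{\rm(2)} Let $r\in\{1,3,5,7\}$, $m\ge13$ and $k\ge1$. Then
$F_{m,k,r}\equiv0\pmod m$ if and only if $(r,m)$ is $(3,17)$, $(5,23)$ or
$(7,19)$.
\end{thm}

We begin with a form of Tate's theta cycle argument; see \cite{Jo,KO,AB}.

\begin{lem}\label{cycle}
Let $f\ne0$ be a form in characteristic $m$ with $f|U=0$. If $0\le a\le m-2$ and
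$m$ divides $\omega(f)+a$, then $\theta^{a+1}f$ is the expansion of a nonzero form
of weight $\omega(f)+2a+3-m$. In particular, if $f$ is holomorphic of weight $K$
with $2\le K\le m-2$, then $\theta^{m+1-K}f$ is a cusp form of weight $m+3-K$.
\end{lem}

\pf We have $\theta^{m-1}f=f$. For $0\le i\le m-2$, let $d_i$ be the integer $d$
in \eqref{theta} for $\theta^if$. Then $\sum d_i=m+1$ and
\[
\omega(\theta^if)\equiv i-a+d_0+\dots+d_{i-1}\pmod m.
\]
Hence $d_i=0$ for $i<a$. If $d_a\le a+1$, then $1\le i-a+d_a\le m-1$ for
$a<i\le m-2$, so these $d_i$ vanish too and $\sum d_i<m+1$. Thus $d_a\ge a+2$,
which is the first claim. For the second, note that $\omega(f)=K$ and take
$a=m-K$. \qed

\noindent{\it Proof of Theorem \ref{nonzero}.}
In both parts we may assume that $m\ge r+6$. Let $\gamma_1$ be the value of
$\gamma$ for $k=1$; then $0\le\gamma_1<24$. By Theorem \ref{weights},
$F_{m,1,r}$ is congruent modulo $m$ to an element of
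$S_{\gamma_1,\rho-\gamma_1/2}$, where
\[
\rho=m-1-\frac r2\quad(r\text{ even}),\qquad
\rho=\frac{m-1-r}2\quad(r\text{ odd}).
\]

(1) For even $r$, let $\mathcal V$ be the reduction modulo $m$ of
$M_\rho(\Gamma_0(576),(\frac{-4}\cdot)^{r/2})$, and put $U'=U$, $T=T_5$ and
$K'=r/2+4$. For odd $r$, let $\mathcal V$ be the reduction of
$S_\rho(\Gamma_0(576),\chi_{12})$, and put $U'=U^2$, $T=T_{25}$ and $K'=r+5$. In
each case $F_{m,1,r}\in\mathcal V$. Modulo $m$, the operator $U'$ is the Hecke
operator at $m$, so it preserves $\mathcal V$ and commutes with $T$.

Let $P\in\Z[x]$ be the characteristic polynomial of $T_5$ on
$M_{K'}(\Gamma_1(576))$, and put $Q(x)=P(5^{K'-2}x)$. This polynomial does not
depend on $m$. We claim that $Q(T)$ annihilates every $f\in\mathcal V$ with
$f|U'=0$. For even $r$, Lemma \ref{cycle} shows that $\theta^{K'-2}f$ has weight
$K'$, and so
\[
\theta^{K'-2}(f|Q(T))=(\theta^{K'-2}f)|P(T_5)=0.
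\]
The claim follows because $\theta$ is injective on the kernel of $U$. For odd
$r$, apply the same argument to each Shimura lift of $f$, which has weight
$m-r-2$ and is annihilated by $U$.

By induction, $Q(T)^k$ annihilates the kernel of $U'^k$ on $\mathcal V$. Hence
$F_{m,k,r}\equiv0\pmod m$ implies $F_{m,1,r}|Q(T)^k\equiv0\pmod m$. Now let
\[
G=\eta(24z)^{-r}|Q(T)^k,
\]
with $T$ acting in weight $-r/2$. This weakly holomorphic form is independent of
$m$, and a power of $5$ clears its denominators. It is nonzero, since $T$
multiplies the order of a pole at infinity by $5$ or $25$. The formulas for $T$ on
Fourier coefficients, together with $5^{(m-1)/2}\equiv(\frac m5)\pmod m$, show
that modulo $m$ the operator $U$ carries $T$ in weight $-r/2$ to $T$ in weight
$\rho$. Therefore $G|U\equiv0\pmod m$.

For odd $r$, Theorem \ref{choi} leaves only finitely many $m$. Let $r$ be even and
$m$ large. Then $G\not\equiv0\pmod m$. Moreover, a form in characteristic $m$ of
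weight at most $r/2+3-m$, with poles no worse than those of $G$, must vanish: a
fixed power of $\Delta$ turns it into a holomorphic form of negative weight. Thus
$\omega(G)=-r/2$, and Lemma \ref{cycle} with $a=r/2$ gives a contradiction.

\smallskip
(2) The case $k=1$ is known \cite{AB,Bo}. The three congruences are listed in
\cite[Table 2]{CDHS}, and we check for completeness that there are no others. If
$F_{m,1,r}\equiv0\pmod m$, then $U$ annihilates
\[
f=\Delta^{r(m^2-1)/24}\equiv\eta(mz)^{mr}\eta(z)^{-r}\pmod m.
\]
Here $\omega(f)=r(m^2-1)/2$. By Lemma \ref{cycle} with $a=(m+r)/2$, the quotient
$(\theta^{a+1}f)/f$ is a holomorphic form of level one and weight $r+3$, hence a
multiple of $E_{r+3}$. Writing $E_{r+3}\sum p_r(n)q^n=\sum x_nq^n$, we obtain
\begin{equation}\label{test}
(24n-r)^{(r+3)/2}p_r(n)\equiv\pm r^{(r+3)/2}x_n\pmod m.
\end{equation}
For $r=1,3,5,7$ we have $x_1=241,-501,485,-257$. So the case $n=1$ shows that $m$
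divides, respectively,
\[
288\cdot770,\quad176\cdot510,\quad69696\cdot190946,\quad802800\cdot2036914.
\]
Besides the three stated pairs, this leaves $(5,593)$, $(7,223)$ and $(7,443)$.
These violate \eqref{test} at $n=2$, where $(p_r(2),x_2)$ is $(20,64340)$ for
$r=5$ and $(35,-137245)$ for $r=7$.

For general $k$, it suffices to prove that $T_{m^2}\equiv U^2$ is injective on
the reduction of $S_{\gamma_1,\rho-\gamma_1/2}$. Suppose that it is not. Theorem
\ref{yang} then gives a newform $f=\sum c(n)q^n$ of weight $m-r-2$ and level $N$,
with $c(m)$ divisible by a prime $\mathfrak m$ above $m$. Here $N=2$ if $r=3$, and
$N=6$ otherwise. By Lemma \ref{cycle}, $\theta^{r+3}f$ is a nonzero cusp form
modulo $\mathfrak m$ of weight $r+5$ and level $N$. For each prime $p$ dividing
$N$, it is an eigenform of $U_p$ with eigenvalue $p^{r+3}c(p)$. By Euler's
criterion and $m\gamma_1\equiv-r\pmod{24}$, this eigenvalue is congruent to the
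integer $u_p=\pm p^{(r+3)/2}$ in Table \ref{newforms}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|l}
\hline
$r$&$u_2$&$u_3$&level: $(g_2,g_3)$\\
\hline
$1$&$4$&$9$&$3$: $(-6,9)$;\quad $6$: $(4,-9)$\\
$3$&$8$&&$2$: $(-8,12)$\\
$5$&$-16$&$-81$&$2$: $(16,-156)$;\quad $3$: $(-36,-81),(18,81)$;\quad
$6$: $(-16,81)$\\
$7$&$32$&$-243$&$1$: $(-24,252)$;\quad $3$: $(78,-243)$;\quad
$6$: $(-32,\pm243),(32,243)$\\
\hline
\end{tabular}
\caption{All newforms $\sum g_nq^n$ of weight $r+5$ and level dividing $N$; see
\cite{LMFDB}.}
\label{newforms}
\end{table}

By the Deligne--Serre lemma \cite[Lemme 6.11]{DS}, these eigenvalues lift to those
of an eigenform in $S_{r+5}(\Gamma_0(N))$. It arises from one of the newforms
$g=\sum g_nq^n$ in the table. If $p$ divides the level of $g$, then
$g_p=\pm u_p$ and $g_p\equiv u_p$, so $g_p=u_p$. This leaves
\[
(r,g_2)=(1,-6),\ (5,-36),\ (7,-24),\ (7,78),
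\]
all of odd level. For these, $u_2$ is a root of $x^2-g_2x+2^{r+4}$ modulo $m$,
that is, $g_2\equiv3u_2\pmod m$. Hence $m$ divides $18$, $12$, $120$ or $18$,
which is impossible. \qed

We turn to congruences involving a second prime. The first half of the next proof
is Yang's method \cite{Y1}. The converse uses the $q$-expansion principle, as in
the work of Radu \cite{Ra}.

\begin{thm}\label{hecke}
Write $F_{m,k,r}=\sum a(n)q^n$, and let $\ell\nmid6m$ be a prime. The following
are equivalent.
\begin{enumerate}
\item[\rm(1)] $a(n)\equiv0\pmod{m^j}$ for all $n<0$.
\item[\rm(2)] There is $K\ge1$ such that $a(\ell^{2\mu K-1}n)\equiv0\pmod{m^j}$
for all positive integers $\mu$ and $n$ with $\ell\nmid n$.
\end{enumerate}
When they hold, $K$ can be chosen so that also
$a(\ell^{2K}n)\equiv a(n)\pmod{m^j}$ for all $n$. They hold for every $r<m^k$, even
or odd, and every $j$.
\end{thm}

\pf We may assume that $F_{m,k,r}\not\equiv0\pmod{m^j}$. By Theorem \ref{main} and
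Lemma \ref{basic}(1), it is congruent modulo $m^j$ to some
$f\in S_{\gamma,\lambda}$ whose leading coefficient is not divisible by $m^j$.

Assume (1). Then $f$ is a holomorphic form on $\Gamma_0(576)$ with a real
character. Put $T=T_\ell$, $U'=U_\ell$ for even $r$, and $T=T_{\ell^2}$,
$U'=U_{\ell^2}$ for odd $r$. Write $T=U'+R$. For even $r$ we have $R=cV_\ell$. For
odd $r$, the operator $R$ is $cV_{\ell^2}$ plus a multiple of the twist by
$(\frac\cdot\ell)$. In both cases $c$ is a power of $\ell$ up to sign, and
$g|R|U'=cg$ for every series $g$. Define
\[
P_{-1}=0,\qquad P_0=1,\qquad P_{i+1}=TP_i-cP_{i-1}.
\]
By induction,
\begin{equation}\label{Ui}
f|U'^i=f|P_i-f|P_{i-1}|R.
\end{equation}
The $P_i$ act on a finite module of forms modulo $m^j$, and the recurrence is
reversible. So they are purely periodic, say with period $K$. Then \eqref{Ui}
gives
\[
f|U'^K\equiv f,\qquad f|U'^{\mu K-1}\equiv-f|P_{\mu K-2}|R\pmod{m^j}.
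\]
The first congruence gives the periodicity of $a(n)$. In the second, compare
coefficients of $q^{\ell n}$ if $r$ is odd. If $r$ is even, replace $\mu$ by
$2\mu$ and compare coefficients of $q^n$. This proves (2).

Conversely, assume (2), and suppose that $f=\alpha q^{-n_0}+\cdots$ with $n_0>0$.
Choose $\mu$ with $N=\ell^{2\mu K}>\ell n_0$, and set
\[
H(z)=\ell\sum_{u\bmod N,\ \ell|u}f(z+u/N)-\sum_{u\bmod N}f(z+u/N).
\]
This is $N$ times the part of $f$ whose exponents are divisible by $N/\ell$ but
not by $N$. Hence $H\equiv0\pmod{m^j}$. A power of $\eta(24z)$ makes $H$
holomorphic of integral weight and of level prime to $m$. So by the $q$-expansion
principle \cite[VII.3.12]{DR}, the expansion of $H$ at every cusp is divisible by
$m^j$.

Let $z=-1/N+iy$ with $y\to0$. Up to a factor of polynomial size, $f(z+u/N)$ grows
like $\exp(2\pi n_0/(576d^2y))$, where $d$ is the denominator of $(u-1)/N$. Thus
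only $u=1$ contributes to the leading coefficient of $H$ at the cusp $-1/N$. That
coefficient is $\alpha$ times a root of unity and half-integral powers of $2$, $3$
and $\ell$. So $m^j$ divides $\alpha$, a contradiction.

Finally, if $r<m^k$, then $a(n)=0$ for all $n<0$. \qed

\section{Examples}

We close with some explicit cases of the results above.

\begin{exam}
Table \ref{compare} compares the weight \eqref{old} with the weight $w$ of Theorem
\ref{main}, for $j=k$.
\end{exam}

\begin{table}[ht]
\centering
\begin{tabular}{c|rr|r|rr}
\hline
$(m,k,r)$&$\beta$&$\gamma$&$\lambda$ in \eqref{old}&$w$&$s$\\
\hline
$(19,1,6)$&$5$&$6$&$48$&$12$&$0$\\
$(5,2,3)$&$22$&$21$&$48$&$0$&$2$\\
$(7,2,5)$&$39$&$19$&$198$&$0$&$5$\\
$(13,2,5)$&$134$&$19$&$768$&$12$&$11$\\
$(13,3,7)$&$458$&$5$&$7092$&$36$&$81$\\
\hline
\end{tabular}
\caption{The weight of the form that has to be computed.}
\label{compare}
\end{table}

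\begin{exam}
We have
\begin{align*}
F_{5,2,3}(z)&\equiv10\,\eta(24z)^{21}\pmod{5^2},\\
F_{13,1,1}(z)&\equiv\eta(24z)^{11}E_{12}(24z)^5
\big(11E_{12}(24z)+130\Delta(24z)\big)\pmod{13^2}.
\end{align*}
\end{exam}

\pf In the first case $w=0$, so $\psi$ is the constant
$p_3(22)=788460\equiv10\pmod{25}$, and $10E_4^2\equiv10\pmod{25}$. In the second
case $w=12$ and $s=5$, and $\psi$ is determined by $p(6)=11$ and $p(19)=490$. \qed

\begin{exam}
The condition $\lambda\ge b$ in Theorem \ref{weights} cannot be replaced by
$\lambda\ge0$.
\end{exam}

\pf Take $m=13$, $j=k=1$ and $r=24$, so that $\beta=1$, $\gamma=0$ and $w=12$.
Since $p_{24}(1)=24$ and $p_{24}(14)=156883829400$, Theorem \ref{main} gives
\[
F_{13,1,24}(z)\equiv-2-\Delta(24z)\pmod{13}.
\]
Thus $\lambda=0$ satisfies \eqref{class} but is not admissible. \qed

\end{document}
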